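\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\calS}{\mathcal S}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A regularity gap for local boundary conditions]{A regularity gap and a spectral dichotomy for local boundary conditions of Dirac-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
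\subjclass[2020]{Primary 58J32; Secondary 35H20, 35P05, 81Q10.}
\keywords{Dirac operator, local boundary condition, Shapiro--Lopatinski, subelliptic system, essential spectrum}

\begin{document}

\begin{abstract}
We study all smooth self-adjoint local boundary conditions for Dirac-type operators on compact manifolds, in every dimension and rank. We prove that the domain either lies in $H^1$ or lies in no $H^s$ with $s>1/3$. The exponent is optimal: in every dimension $d\ge3$ there are local conditions that violate the Shapiro--Lopatinski condition and have their domain in $H^{1/3}$, hence discrete spectrum. These are exceptional, since for a generic non-regular condition the spectrum is the whole real line. The gap follows from a theorem on arbitrary systems: a first-order pseudodifferential operator that, together with its adjoint, gains more than one third of a derivative is elliptic.
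\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the local boundary conditions that make a Dirac-type operator self-adjoint without making it elliptic. Gro\ss e, Uribe and Van Den Bosch \cite{GUV} showed that self-adjointness of a smooth local condition is a pointwise algebraic property. They also showed that the domain lies in $H^1$ exactly when the Shapiro--Lopatinski condition holds. The remaining conditions are far from marginal. They include the zigzag edge of graphene and every smooth self-adjoint local condition for the three-dimensional Weyl operator.

Two questions arise. How much regularity can survive when the Shapiro--Lopatinski condition fails? And is this condition needed for confinement in the spectral sense, that is, for discrete energy levels? We answer both without any assumption on the way in which it fails.

\subsection{Overview of previous results.}
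For the general theory of boundary problems for Dirac-type operators we refer to \cite{BBW,BB}. The regular self-adjoint local conditions are classified in low dimensions and ranks in \cite{GUV}.

In mathematical physics, non-regular conditions have been analysed model by model. The zigzag condition produces an eigenvalue of infinite multiplicity \cite{Schmidt,Holzmann}. Critical $\delta$-shell interactions produce a new point of essential spectrum in the plane \cite{BHOP}, and can produce an interval in three dimensions \cite{BP}. See also \cite{BBHP} for essential spectrum on bounded domains. These examples suggest that non-regular conditions always have essential spectrum and gain no derivative at all.

Complex analysis suggests a different answer. On a strictly pseudoconvex domain, the $\bar\partial$-Neumann condition is a self-adjoint local condition for $\bar\partial+\bar\partial^*$. It gains half a derivative on $(0,q)$-forms with $q>0$, but has an infinite-dimensional kernel for $q=0$. Epstein \cite{Epstein} obtained the gain $1/2$ in all degrees by a non-local modification involving Szeg\H{o} projectors. We will see that no smooth local condition can have $1/2$ as its optimal gain.

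For \emph{scalar} operators, subellipticity is understood through the work of Egorov and H\"ormander \cite[Ch.~27]{Hormander}. The possible gains are the numbers $1/(j+1)$, and $j$ is even if the adjoint is subelliptic too. The model for $j=2$ is the Mizohata operator $D_1+\ii x_1^2D_2$. Boundary problems for Dirac operators lead to \emph{systems} with characteristics of varying multiplicity, for which there is no such classification. Estimates with gain $1/2$ for systems and complexes were reduced to model operators with linear coefficients in \cite{H66,GS}. Sufficient conditions for smaller gains are given in \cite{Dencker}, and Hasselmann \cite{Hasselmann} showed that horizontal Dirac operators on Carnot manifolds are not hypoelliptic. We know of no earlier result giving the sharp threshold for arbitrary systems.

\subsection{Setting and notation.}
We use the conventions of \cite{GUV}. Let $M$ be a compact connected Riemannian manifold of dimension $d\ge2$ with smooth boundary $Y\neq\emptyset$, and put $k=d-1$. Let $\calS$ be a Clifford bundle over $M$ with Hermitian Clifford multiplication $c$, and let $D=-\ii\sum_jc_{e_j}\nabla_{e_j}$. The outward unit normal $\nu$ splits $\calS|_Y=E_+\oplus E_-$ into the eigenbundles of $c_\nu$. We write $\psi_\pm$ for the two components of the boundary value of a spinor $\psi$.

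By \cite[Thm.~1.2]{GUV}, the smooth self-adjoint local conditions are exactly those of the form
\begin{equation}\label{eq:bc}
\psi_-=F\psi_+,\qquad F\colon E_+\to E_-\ \text{ a smooth unitary bundle map}.
\end{equation}
The operator $D_F$ is the closure of $D$ on the smooth spinors satisfying \eqref{eq:bc}. We give the set of all $F$ the $C^\infty$ topology. For $0\ne\xi\in T^*_xY$, consider the unitary map
\[
\gamma(x,\xi)=\ii\,c_{\xi}/|\xi|\colon (E_+)_x\to (E_-)_x .
\]
Its graph consists of the boundary values of the decaying solutions, with tangential frequency $\xi$, of the equation with coefficients frozen at $x$.

\begin{definition}
$F$ is \emph{regular} if it satisfies the Shapiro--Lopatinski condition, that is, if $F(x)-\gamma(x,\xi)$ is invertible for all $x\in Y$ and $\xi\neq0$.
\end{definition}

By \cite[Props.~4.4 and 4.5]{GUV}, this is equivalent to $\dom D_F\subset H^1$. Regularity is an open condition, and it implies that $D_F$ has compact resolvent. On $Y$, the symbols $\norm{\cdot}_s$ and $\norm{\cdot}$ denote the $H^s$ and $L^2$ norms. We write $a\lesssim b$ for $a\le Cb$ with a constant independent of the functions involved.

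\subsection{Main results.}
The first theorem says that regularity cannot fail by a small amount.

\begin{theorem}\label{thm:gap}
If $\dom D_F\subset H^s(M;\calS)$ for some $s>1/3$, then $F$ is regular, and so $\dom D_F\subset H^1(M;\calS)$.
\end{theorem}

By a \emph{chirality operator along $Y$} we mean a smooth Hermitian involution $\beta$ of $\calS|_Y$ that anticommutes with Clifford multiplication. The four-component Dirac operator on a domain in $\R^3$ has one.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$ and assume that there is a chirality operator along $Y$. Then there is a smooth self-adjoint local condition $F$ that violates the Shapiro--Lopatinski condition at exactly one unit covector and satisfies $\dom D_F\subset H^{1/3}(M;\calS)$. In particular, $D_F$ has discrete spectrum.
\end{theorem}

In dimension two this cannot happen: there, discrete spectrum is equivalent to regularity (Proposition~\ref{prop:2d}). In higher dimensions it is unstable in the strongest possible way.

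\begin{theorem}\label{thm:generic}
The conditions $F$ with $\sigma(D_F)=\R$ form a dense $G_\delta$ subset of the set of all non-regular conditions.
\end{theorem}

Together these results give an analytic and a purely spectral characterization of the Shapiro--Lopatinski condition.

\begin{corollary}
For a smooth self-adjoint local condition $F$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is regular;
\item $\dom D_F\subset H^s$ for some $s>1/3$;
\item $D_{F'}$ has discrete spectrum for all $F'$ near $F$;
\item $\sigma(D_{F'})\ne\R$ for all $F'$ near $F$.
\end{enumerate}
\end{corollary}

We deduce Theorem~\ref{thm:gap} from a statement that does not involve Clifford structures.

\begin{theorem}\label{thm:systems}
Let $P$ be a classical pseudodifferential operator of order one between Hermitian vector bundles over a closed manifold. Suppose that, for some $s>1/3$ and all smooth sections $g,g'$,
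\[
\norm{g}_s\lesssim\norm{Pg}+\norm{g},\qquad \norm{g'}_s\lesssim\norm{P^*g'}+\norm{g'} .
\]
Then $P$ is elliptic.
\end{theorem}

At a characteristic point, $P$ is modelled by a Hermitian matrix whose entries are linear in positions and momenta. This model anticommutes with the reflection $y\mapsto-y$, whose trace in the Abel sense is not zero. Hence the model can never be invertible. The main step is a quantitative form of this fact, Lemma~\ref{lem:parity}, which holds however degenerate the model is.

Section~\ref{sec:prelim} reduces the problem to the boundary. Theorems~\ref{thm:systems} and~\ref{thm:gap} are proved in Section~\ref{sec:gap}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:generic} in Section~\ref{sec:spec}. In Section~\ref{sec:last} we determine when self-adjoint local conditions exist, a question raised in \cite{GUV}, and treat transmission conditions. We do not classify the exceptional non-regular conditions with discrete spectrum, and we do not determine the spectral type in Theorem~\ref{thm:generic}.

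\section{Preliminaries on the reduction to the boundary}\label{sec:prelim}

Fix $\lambda\in\R$. Prescribing $\psi_+$ is an elliptic boundary condition for $D-\lambda$, because the boundary values of the decaying model solutions form a graph over $E_+$. The same holds for the adjoint problem, which prescribes $\psi_-$. If $(D-\lambda)\psi=0$ and $\psi$ is smooth, Green's formula gives
\begin{equation}\label{eq:flux}
\norm{\psi_+}=\norm{\psi_-}.
\end{equation}
By unique continuation \cite[Ch.~8]{BBW}, both problems therefore have trivial kernel, and so both are uniquely solvable. The theory of the Calder\'on projector (\cite{Seeley}, \cite[Chs.~12, 13]{BBW}, \cite[Sec.~20.1]{Hormander}) now gives the following facts.

\begin{lemma}\label{lem:facts}\hfill
\begin{enumerate}[(i)]
\item For $g\in H^{-1/2}(Y;E_+)$ there is a unique $\calP g\in L^2(M;\calS)$ with $(D-\lambda)\calP g=0$ and $(\calP g)_+=g$. For $0\le s\le1$, the norms $\norm{\calP g}_{H^s(M)}$ and $\norm{g}_{s-1/2}$ are equivalent.
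\item The map $Cg=(\calP g)_-$ is a classical pseudodifferential operator of order zero with principal symbol $\gamma$. By \eqref{eq:flux} it is unitary on $L^2$.
\item For $f\in L^2(M;\calS)$ there is a unique $\rho\in H^1$ with $(D-\lambda)\rho=f$ and $\rho_+=0$, and $\norm{\rho}_{H^1}\lesssim\norm{f}_{L^2}$.
\end{enumerate}
\end{lemma}

If $\psi$ and $D\psi$ are in $L^2$, then $\psi$ has a boundary value in $H^{-1/2}$, controlled by the graph norm, and Green's formula holds against smooth spinors \cite{BB}. If this boundary value satisfies \eqref{eq:bc}, then $\psi\in\dom D_F^*=\dom D_F$.

Let $J=(1+\nabla^*\nabla)^{1/2}$ on $E_+$, so that $\norm{g}_s=\norm{J^sg}$, and put
\[
U=F^{-1}C,\qquad T=J^{1/2}(U-1)J^{1/2}.
\]
Then $U$ is unitary, and $T$ has order one and principal symbol $|\xi|F^{-1}(\gamma-F)$. Thus $F$ is regular if and only if $T$ is elliptic. Since $T^*=-J^{1/2}U^*J^{-1/2}\,T$, we also have
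\begin{equation}\label{eq:normal}
\norm{T\varphi}\lesssim\norm{T^*\varphi}\lesssim\norm{T\varphi}.
\end{equation}

Suppose that $g\in H^{-1/2}$ and $(U-1)g\in H^{1/2}$. Let $\rho_g\in H^1(M;\calS)$ be the image of $(C-F)g$ under a fixed bounded extension operator. The boundary value of $\calP g-\rho_g$ is $g+Fg$, and so
\begin{equation}\label{eq:lift}
\calP g-\rho_g\in\dom D_F,\qquad \norm{\rho_g}_{H^1}\lesssim\norm{(U-1)g}_{1/2}.
\end{equation}

\begin{proposition}\label{prop:red}\hfill
\begin{enumerate}[(i)]
\item Let $0<s\le1$. Then $\dom D_F\subset H^s$ if and only if $\norm{\varphi}_s\lesssim\norm{T\varphi}+\norm{\varphi}$ for all smooth $\varphi$.
\item Let $|z|=1$ and $\sigma(D_{zF})\cap(\lambda-\eta,\lambda+\eta)=\emptyset$. Then every $g\in H^{-1/2}$ with $(U-z)g\in H^{1/2}$ satisfies
\begin{equation}\label{eq:gapest}
\norm{g}_{-1/2}\le C_\eta\norm{(U-z)g}_{1/2},
\end{equation}
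where $C_\eta$ does not depend on $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $g=J^{1/2}\varphi$, the estimate in (i) reads
\begin{equation}\label{eq:sub}
\norm{g}_{s-1/2}\lesssim\norm{(U-1)g}_{1/2}+\norm{g}_{-1/2}.
\end{equation}
If $\dom D_F\subset H^s$, the inclusion is bounded by the closed graph theorem. Applying it to $\calP g-\rho_g$ and using Lemma~\ref{lem:facts}(i) gives \eqref{eq:sub}.

Conversely, let $\psi$ be smooth and satisfy \eqref{eq:bc}. Take $\rho$ as in Lemma~\ref{lem:facts}(iii) with $f=(D-\lambda)\psi$. Then $\psi=\rho+\calP g$ with $g=\psi_+$, and $(C-F)g=-\rho_-$. So the right-hand side of \eqref{eq:sub} is bounded by the graph norm of $\psi$, and hence so is $\norm{\psi}_{H^s}$.

For (ii), use \eqref{eq:lift} with $zF$ in place of $F$. The spectral gap gives $\norm{\calP g-\rho_g}_{L^2}\le\eta^{-1}\norm{(D-\lambda)\rho_g}_{L^2}$, and \eqref{eq:gapest} follows from Lemma~\ref{lem:facts}(i).
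\end{proof}

\section{The regularity gap}\label{sec:gap}

\subsection{The model at a characteristic point}
On $\R^k$, let $(Z_1,\dots,Z_{2k})=(y_1,\dots,y_k,-\ii\partial_{y_1},\dots,-\ii\partial_{y_k})$. Let $V\neq0$ be a Hermitian space of finite dimension $v$. Denote by $\calH_n\subset L^2(\R^k;V)$ the span of the $V$-valued Hermite functions of degree $n$, and by $\Pi_n$ the orthogonal projection onto it. Put $\calH_{\le K}=\bigoplus_{n\le K}\calH_n$. Each $Z_j$ maps $\calH_n$ into $\calH_{n-1}\oplus\calH_{n+1}$, and has norm $O(\sqrt K)$ on $\calH_{\le K}$.

\begin{lemma}\label{lem:parity}
Let $A_1,\dots,A_{2k}$ be Hermitian endomorphisms of $V$, and let $L=\sum_jA_jZ_j$. For every large integer $K$ there is a unit vector $\varphi\in\calH_{\le K}$ with
\[
\norm{L\varphi}\le C K^{-1/2}\log K,
\]
where $C$ does not depend on $K$.
\end{lemma}

The functional $\tau$ in the proof is the known supertrace of the Weyl algebra, see \cite{PU}. The point is that it can be computed from finitely many Hermite levels, with coefficients bounded by one.

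\begin{proof}
\textbf{Step 1: the supertrace.}
Let $a_j,a_j^*$ be the annihilation and creation operators, and let $X$ be a polynomial in them with coefficients in $\operatorname{End}V$. Put $t_X(n)=\Tr(\Pi_nX\Pi_n)$. We claim that if $X$ has degree at most $2m$, then $t_X$ is a polynomial in $n\ge0$ of degree less than $m+k$.

Indeed, after normal ordering, only the monomials $B(a^*)^\alpha a^\alpha$ with $|\alpha|\le m$ contribute. For such a monomial,
\[
\sum_{n\ge0}t_X(n)w^n=\Tr B\;\frac{\alpha!\,w^{|\alpha|}}{(1-w)^{|\alpha|+k}},\qquad
t_X(n)=\Tr B\;\alpha!\binom{n+k-1}{|\alpha|+k-1}.
\]
The binomial coefficient is given by its polynomial formula for all $n\geq0$, which proves the claim. It also follows that the limit
\[
\tau(X)=\lim_{r\uparrow1}\sum_{n\ge0}(-r)^n\,t_X(n)
\]
exists, and that $\tau(1)=2^{-k}v$.

Let $B\in\operatorname{End}V$. Cyclicity of the trace gives
\[
t_{Ba_jX}(n)=t_{XBa_j}(n+1),\qquad t_{XBa_j^*}(n)=t_{Ba_j^*X}(n+1),
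\]
while $t_{XBa_j}(0)=t_{Ba_j^*X}(0)=0$. Hence $\tau(LX)=-\tau(XL)$. Taking $X=L^{j-1}$ shows that $\tau(L^j)=0$ for $j\geq1$. Therefore
\begin{equation}\label{eq:str}
\tau\bigl(q(L)^2\bigr)=2^{-k}v\,q(0)^2\qquad\text{for every real polynomial } q.
\end{equation}

\textbf{Step 2: Euler summation.}
Let $t$ be a polynomial of degree less than $\ell$. Then $t(n)=\sum_{i<\ell}\binom ni\Delta^it(0)$, where $\Delta$ is the forward difference. The Abel sum of $\sum_n(-1)^n\binom ni$ is $(-1)^i2^{-i-1}$. So the Abel sum of $\sum_n(-1)^nt(n)$ equals
\[
\sum_{i<\ell}(-1)^i2^{-i-1}\Delta^it(0)=\sum_{n<\ell}(-1)^nw_n\,t(n),
\]
where
\[
w_n=\sum_{i=n}^{\ell-1}\binom in2^{-i-1}\in[0,1].
\]

Put $m=\lfloor(K-k)/2\rfloor$ and $\ell=m+k$, and let $q$ be a real polynomial of degree at most $m$ with $q(0)=1$. Then \eqref{eq:str} gives
\[
2^{-k}v\le\sum_{n<\ell}\Tr\bigl(\Pi_nq(L)^2\Pi_n\bigr)=\sum_e\norm{q(L)e}^2,
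\]
where $e$ runs through an orthonormal basis of $\calH_{\le\ell-1}$. This space has dimension at most $vK^k$. So it contains a unit vector $e$ with
\begin{equation}\label{eq:lower}
\norm{q(L)e}\ge(2K)^{-k/2}.
\end{equation}

\textbf{Step 3: the choice of $q$.}
Let $L_K$ be the compression of $L$ to $\calH_{\le K}$. It is Hermitian, with norm at most $R=C_0\sqrt K$ for some $C_0>0$. Since $\ell+m\le K$, the vector $\varphi=q(L)e$ satisfies $\varphi=q(L_K)e$ and $L\varphi=L_K\varphi$.

Let $T_j$ be the Chebyshev polynomial of degree $j=\lfloor m/2\rfloor$. Put $\delta=C_1R\,K^{-1}\log K$ and
\[
q(\mu)=\frac{T_j\bigl(1+2(\delta^2-\mu^2)/R^2\bigr)}{T_j\bigl(1+2\delta^2/R^2\bigr)} .
\]
The denominator equals $\cosh(2j\operatorname{arsinh}(\delta/R))\geq\frac12e^{j\delta/R}$. For $\delta\le|\mu|\le R$, the numerator has modulus at most one. So $|q(\mu)|\le K^{-k-1}$ in this range, if $C_1$ is large enough. The spectral theorem for $L_K$ and \eqref{eq:lower} now give
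\[
\norm{L\varphi}\le\delta\norm{\varphi}+RK^{-k-1}\le CK^{-1/2}\log K\,\norm{\varphi}. \qedhere
\]
\end{proof}

\subsection{From the model to the manifold}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
We replace $P$ by $\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$. This operator satisfies the same estimate, has a Hermitian principal symbol, and is elliptic only if $P$ is. Suppose that its principal symbol is not invertible at $(x_0,\xi_0)$, where $\xi_0\ne0$. We construct sections $g_h$, for $h\to0$, with
\begin{equation}\label{eq:quasi}
\norm{g_h}\lesssim1,\qquad\norm{g_h}_s\gtrsim h^{-s},\qquad\norm{Pg_h}\lesssim h^{-1/3}\log(1/h).
\end{equation}
This contradicts the estimate when $s>1/3$.

\textbf{Step 1: Taylor expansion.}
Choose coordinates $x\in\R^k$ with $x_0=0$, and a unitary frame. Let $\chi,\chi_1$ be cut-off functions in the chart, with $\chi=1$ near $0$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Then $(1-\chi_1)P\chi$ is smoothing. Let $p(x,\xi)$ be $\chi(x)$ times the homogeneous principal symbol of $P$.

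We use the following elementary fact. Suppose that $r(x,\xi)$ is measurable, vanishes for $x$ outside a compact set, and is bounded together with each of its $x$-derivatives. Then the left quantization $r(x,hD_x)$ is bounded on $L^2$, uniformly in $h$. This is seen by taking the Fourier transform of $r$ in $x$, and it needs no regularity in $\xi$.

The full symbol of $\chi_1P\chi$ differs from $p$ by a function of this kind. Hence $h\chi_1P\chi=p(x,hD_x)+O(h)$ in operator norm. Moreover,
\[
p(x,\xi)=p(x,\xi_0)+\partial_\xi p(x,\xi_0)\cdot(\xi-\xi_0)+r(x,\xi)|\xi-\xi_0|^2
\]
with another such function $r$, since $p$ is smooth near $\xi_0$ and grows linearly in $\xi$.

Consider the unitary map
\[
W_h\Phi(x)=h^{-k/4}e^{\ii\xi_0\cdot x/h}\,\Phi(x/\sqrt h).
\]
It transforms the $2k$ operators $(x,\,hD_x-\xi_0)$ into $\sqrt h\,(Z_1,\dots,Z_{2k})$. Put $p_0=p(0,\xi_0)$, and let $p_1,\dots,p_{2k}$ be the first derivatives of $p$ at $(0,\xi_0)$. All these matrices are Hermitian. We expand $p(x,\xi_0)$ to first order in $x$, and $\partial_\xi p(x,\xi_0)$ to order zero. Every remainder is then $h$ times a bounded operator applied to a product of at most two of the $Z_j$. So, if $\Phi$ is a combination of Hermite functions of degree at most $K+1$,
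\begin{equation}\label{eq:taylor}
\Bigl\|h\chi_1P\chi W_h\Phi-W_h\Bigl(p_0+\sqrt h\sum_jp_jZ_j\Bigr)\Phi\Bigr\|\lesssim hK\norm{\Phi}.
\end{equation}

\textbf{Step 2: the test functions.}
Let $\pi$ be the orthogonal projection onto $V=\ker p_0$. Apply Lemma~\ref{lem:parity} with $A_j=\pi p_j|_V$ and $K=\lfloor h^{-1/3}\rfloor$. With the resulting $\varphi$, and with $p_0^{-1}$ the inverse of $p_0$ on $V^\perp$, define
\[
\Phi=\varphi-\sqrt h\sum_jp_0^{-1}(1-\pi)p_jZ_j\varphi,\qquad g_h=\chi W_h\Phi .
\]
The correction term cancels the part of $\sqrt h\sum_jp_jZ_j\varphi$ orthogonal to $V$. Hence
\[
\Bigl(p_0+\sqrt h\sum_jp_jZ_j\Bigr)\Phi=\sqrt h\,L\varphi+O(hK)
\]
in $L^2$. By \eqref{eq:taylor},
\[
\norm{Pg_h}\lesssim h^{-1/2}K^{-1/2}\log K+K\lesssim h^{-1/3}\log(1/h).
\]

Finally, $\norm{\Phi-\varphi}$, $\norm{\,|x|W_h\Phi}$ and $\norm{(hD_x-\xi_0)g_h}$ are all $O(\sqrt{hK})$, which tends to zero. So the $L^2(\R^k)$ norm of $g_h$ tends to one, and the Fourier transform of $g_h$ concentrates where $|h\xi-\xi_0|\le|\xi_0|/2$. This proves \eqref{eq:quasi}.
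\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $s\le1$. By Proposition~\ref{prop:red}(i) and \eqref{eq:normal}, the operator $T$ satisfies both hypotheses of Theorem~\ref{thm:systems}. So $T$ is elliptic, and $F$ is regular.
\end{proof}

\begin{remark}
Self-adjointness can be traded for a hypothesis on the adjoint. Let $\Lambda\subset\calS|_Y$ be any smooth subbundle, and let $\Lambda^*=(c_\nu\Lambda)^\perp$ be the adjoint condition. Then $\Lambda\oplus\Lambda^*$ is a self-adjoint local condition for the Dirac operator $\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$. So if the domains defined by $\Lambda$ and $\Lambda^*$ both lie in $H^s$ for some $s>1/3$, then both lie in $H^1$.
\end{remark}

\section{Non-regular conditions with discrete spectrum}\label{sec:sharp}

\subsection{Dimension at least three}
Let $k\ge2$, and let $\beta$ be a chirality operator along $Y$. Fix $x_0\in Y$ and normal coordinates $x$ centred at $x_0$. Choose an orthonormal frame $e_1,\dots,e_k$ in this chart with $e_j=\partial_j+O(|x|^2)$. Let $\theta\colon Y\to[0,\pi/2]$ be a smooth function that vanishes only at $x_0$, satisfies $\sin\theta=|x|^2$ near $x_0$, and equals $\pi/2$ outside a compact subset of the chart. We define
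\begin{equation}\label{eq:example}
F=\ii\,(\cos\theta\;c_{e_k}+\sin\theta\;\beta)\big|_{E_+}.
\end{equation}
The bracket is a Hermitian involution that anticommutes with $c_\nu$, so $F$ is a unitary map onto $E_-$. Outside the chart, this is the \textsc{mit} bag condition, up to the sign of $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $c_0=\beta$ and $c_j=c_{e_j}$. In the chart, the principal symbol of $\ii FT$ is $\sum_{j=0}^kp_jc_j$, where
\[
p_0=|\xi|\sin\theta,\qquad p_j=-\xi(e_j)\quad(1\le j<k),\qquad p_k=|\xi|\cos\theta-\xi(e_k).
\]
It is invertible unless all $p_j$ vanish. This happens exactly on the ray $\Gamma=\{(x_0,r\,dx_k):r>0\}$. Outside the chart the symbol is $|\xi|\beta-c_\xi$, which is invertible.

By Proposition~\ref{prop:red}(i), it remains to prove
\begin{equation}\label{eq:third}
\norm{\varphi}_{1/3}\lesssim\norm{T\varphi}+\norm{\varphi}.
\end{equation}
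We use Kohn's commutator method \cite{Kohn}. The operator $T$ is elliptic away from $x_0$, and its commutators with cut-off functions are bounded. So we may assume that $\varphi$ is supported in a small neighbourhood of $x_0$.

In this neighbourhood we choose a unitary frame in which $c_0,\dots,c_k$ and $c_\nu$ are constant. This is possible because nearby representations of a Clifford algebra are conjugate. We then compute on $\R^k$, with $J=(1-\Delta)^{1/2}$. Modulo operators of order zero, $\ii FT=\sum_jc_jP_j$, where $P_j$ is a symmetric scalar operator with principal symbol $p_j$. Put
\[
\mathsf t=\norm{T\varphi}+\norm{\varphi},\quad
\mathsf g=\norm{\varphi}_{1/3},\quad
\mathsf x=\sum_{i=1}^k\norm{x_i\varphi}_{2/3},\quad
\mathsf p=\sum_{j=0}^k\norm{P_j\varphi}.
\]

The functions $x_1,\dots,x_k,p_1/|\xi|,\dots,p_{k-1}/|\xi|$ are coordinates on the cosphere bundle, centred at $\Gamma$. Together with $p_k/|\xi|$, they have no other common zero. So every homogeneous symbol that vanishes on $\Gamma$ has the form $\sum_ia_ix_i+\sum_jb_jp_j$, with smooth homogeneous coefficients. For an operator $A$ whose principal symbol vanishes on $\Gamma$, this gives
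\begin{equation}\label{eq:ideal}
|\langle A\varphi,\varphi\rangle|\lesssim
\begin{cases}
\mathsf x\,\mathsf g+(\mathsf p+\mathsf t)\,\mathsf t&\text{if $A$ has order }1,\\
(\mathsf x+\mathsf p+\mathsf t)\,\mathsf t&\text{if $A$ has order }2/3.
\end{cases}
\end{equation}

\textbf{Step 1: the sign of $p_0$.}
Consider $\Re\langle\sum_jc_jP_j\varphi,\,c_0J^{1/3}\varphi\rangle$, which is $O(\mathsf t\,\mathsf g)$. For $j\ne0$, the matrix $c_0c_j$ is skew-Hermitian, and $J^{1/3}P_j$ is symmetric modulo order $1/3$. So these terms are $O(\norm{\varphi}_{1/6}^2)$, and $\norm{\varphi}_{1/6}^2\le\norm{\varphi}\,\mathsf g\le\mathsf t\,\mathsf g$. In the term $j=0$, the principal symbol of $J^{1/3}P_0$ is bounded by a multiple of $|x|^2|\xi|^{4/3}$ from both sides. More precisely, $J^{1/3}P_0=\sum_ix_iB^*Bx_i$ modulo order $1/3$, with $B$ elliptic of order $2/3$. Hence
\begin{equation}\label{eq:s1}
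\mathsf x^2\lesssim\mathsf t\,\mathsf g .
\end{equation}

\textbf{Step 2: the square of the operator.}
The Clifford relations give
\[
\Bigl\|\sum_jc_jP_j\varphi\Bigr\|^2=\sum_j\norm{P_j\varphi}^2+\sum_{i<j}\langle c_ic_j[P_i,P_j]\varphi,\varphi\rangle .
\]
Since $\partial_xp_j=0$ at $x=0$ for every $j$, all Poisson brackets $\{p_i,p_j\}$ vanish on $\Gamma$. By \eqref{eq:ideal}, $\mathsf p^2\lesssim\mathsf t^2+\mathsf x\,\mathsf g+\mathsf p\,\mathsf t$. Therefore
\begin{equation}\label{eq:s2}
\mathsf p^2\lesssim\mathsf t^2+\mathsf x\,\mathsf g .
\end{equation}

\textbf{Step 3: the uncertainty principle.}
Since $k\ge2$, we have $p_1=-\xi(e_1)$. So the operator $\ii[P_1,x_1J^{2/3}]$ has order $2/3$, and its principal symbol equals $-|\xi|^{2/3}$ on $\Gamma$. Its expectation in $\varphi$ is $O(\mathsf p(\mathsf x+\mathsf t))$. Applying \eqref{eq:ideal} to $J^{2/3}+\ii[P_1,x_1J^{2/3}]$, we get
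\begin{equation}\label{eq:s3}
\mathsf g^2\lesssim\mathsf p\,\mathsf x+(\mathsf x+\mathsf p+\mathsf t)\,\mathsf t .
\end{equation}

To prove \eqref{eq:third}, we may assume that $\mathsf g\ge\mathsf t$. Then \eqref{eq:s1} and \eqref{eq:s2} give $\mathsf x\lesssim\mathsf t^{1/2}\mathsf g^{1/2}$ and $\mathsf p\lesssim\mathsf t^{1/4}\mathsf g^{3/4}$. So \eqref{eq:s3} becomes $\mathsf g^2\lesssim\mathsf t^{3/4}\mathsf g^{5/4}$, that is, $\mathsf g\lesssim\mathsf t$.

Since $H^{1/3}$ embeds compactly in $L^2$, the spectrum of $D_F$ is discrete.
\end{proof}

\subsection{The two-dimensional case}
Step 3 used a tangential direction transversal to the bad covector. No such direction exists on a curve.

\begin{proposition}\label{prop:2d}
Let $d=2$. Then $D_F$ has compact resolvent if and only if $F$ is regular.
\end{proposition}

\begin{proof}
Suppose that the principal symbol $p$ of $T$ satisfies $p(0,\xi_0)v=0$ in a local coordinate $x$, where $\xi_0=\pm1$ and $v\neq0$. Choose $f\neq0$ whose Fourier transform is smooth and compactly supported in the open half-line containing $\xi_0$. Put $f_h(x)=h^{-1/2}f(x/h)$ and $\varphi_h=\chi f_hv$, with a cut-off function $\chi$ equal to one near $0$.

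On this half-line, $p(x,\xi)v=|\xi|\,p(x,\xi_0)v$, and $p(x,\xi_0)v=O(|x|)$. Hence $\norm{T\varphi_h}\lesssim\norm{xf_h'}+1\lesssim1$. With $g_h=J^{1/2}\varphi_h$, the spinors $\calP g_h-\rho_{g_h}$ of \eqref{eq:lift} are bounded in $\dom D_F$. The $\rho_{g_h}$ are bounded in $H^1$, hence precompact in $L^2$. The $\calP g_h$ tend to zero weakly, and their norms are bounded below. So $\dom D_F$ does not embed compactly in $L^2$.
\end{proof}

\section{The spectrum of non-regular conditions}\label{sec:spec}

We perturb a condition by multiplying $F$ with a constant phase $z$. The condition $zF$ is regular if and only if $z$ is not an eigenvalue of $F^{-1}\gamma(x,\xi)$ for any $(x,\xi)$. Our use of Baire's theorem and of Cauchy transforms of spectral measures is modelled on the theory of rank-one perturbations, see \cite{dRMS}. Here the perturbation has infinite rank and changes the essential spectrum, so the key estimate is different.

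\begin{proposition}\label{prop:phase}
Let $I\subset\R$ be a nonempty open interval, and let $\mathcal A$ be an open arc of the unit circle. If $\sigma(D_{zF})\cap I=\emptyset$ for all $z\in\mathcal A$, then $zF$ is regular for all $z\in\mathcal A$.
\end{proposition}

\begin{proof}
Take $\lambda\in I$ in the definition of $U$. Then \eqref{eq:gapest} holds uniformly for $z\in\mathcal A$. We show that $\mathcal A$ does not meet the spectrum of the unitary operator $U$. It then follows that $U-z$ is an invertible operator of order zero on $L^2$. Such an operator is elliptic, so $zF$ is regular.

\textbf{Step 1: a resolvent bound.}
Let $f$ be smooth, $z\in\mathcal A$, and $r\in(1/2,2)$ with $r\neq1$. Put
\[
g=(U-rz)^{-1}f,\qquad\delta=|1-r|,\qquad\Pi=(1+\delta J)^{-1}.
\]
We have $\norm{J^{1/2}\Pi}\le\delta^{-1/2}$ and $\norm{J^{-1/2}(1-\Pi)}\le\delta^{1/2}$. The commutator $[J,U]$ is bounded on $L^2$, because $J$ has a scalar principal symbol. From
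\[
(U-z)\Pi g=\Pi f+(r-1)z\,\Pi g+\delta\,\Pi[J,U]\Pi g
\]
we obtain $\norm{(U-z)\Pi g}_{1/2}\lesssim\norm{f}_{1/2}+\delta^{1/2}\norm{g}$. Applying \eqref{eq:gapest} to $\Pi g$, and adding the bound for $(1-\Pi)g$, gives
\[
\norm{g}_{-1/2}\lesssim\norm{f}_{1/2}+\delta^{1/2}\norm{g}.
\]
On the other hand, unitarity gives $(1-r^2)\norm{g}^2=\Re\langle f,(U+rz)g\rangle$. Hence $\delta\norm{g}^2\lesssim\norm{f}_{1/2}\norm{g}_{-1/2}$. Combining the two inequalities, we find
\begin{equation}\label{eq:lap}
\norm{(U-rz)^{-1}f}_{-1/2}\lesssim\norm{f}_{1/2},
\end{equation}
uniformly in $r$ and $z$.

\textbf{Step 2: the spectral measure.}
Let $r\to1$ from either side. Every weak limit point of $g$ in $H^{-1/2}$ solves $(U-z)g=f$. By \eqref{eq:gapest}, this equation has at most one solution in $H^{-1/2}$. So the function
\[
m(w)=\langle(U+w)(U-w)^{-1}f,f\rangle=\norm{f}^2+2w\,\langle(U-w)^{-1}f,f\rangle
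\]
has equal radial limits at $z$ from inside and from outside the circle. Since $m(1/\bar w)=-\overline{m(w)}$, this limit is purely imaginary.

Inside the circle, $\Re m$ is the Poisson integral of the spectral measure of $U$ associated with $f$. By \eqref{eq:lap}, $\Re m(rz)$ is bounded uniformly for $z\in\mathcal A$, and we have just seen that it tends to zero as $r\uparrow1$. By dominated convergence, the spectral measure vanishes on $\mathcal A$. Since smooth $f$ are dense, $\mathcal A\cap\sigma(U)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $I=(\lambda-\eta,\lambda+\eta)$, let $\mathcal G_I$ be the set of all $F$ with $\sigma(D_F)\cap I=\emptyset$. This means that $\norm{(D-\lambda)\psi}_{L^2}\ge\eta\norm{\psi}_{L^2}$ for all smooth $\psi$ satisfying \eqref{eq:bc}.

The set $\mathcal G_I$ is closed. Indeed, let $F_n\to F$, and let $\psi$ be smooth and satisfy the condition $F$. Adding to $\psi$ an extension of $(F_n-F)\psi_+$, we obtain spinors that satisfy the condition $F_n$ and converge to $\psi$ in $H^1$.

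The conditions with $\sigma(D_F)=\R$ are those that lie in no $\mathcal G_I$ with rational $\lambda$ and $\eta$. So they form a $G_\delta$ set, and none of them is regular.

To prove density, let $F$ be non-regular at $(x_0,\xi_0)$. Take a path $(x(t),\xi(t))$ of unit covectors that starts at this point and has $x(t)$ non-constant. Along this path, choose a continuous eigenvalue $e^{\ii\alpha(t)}$ of $F^{-1}\gamma$ with $\alpha(0)=0$.

If $\alpha$ vanishes identically, we replace $F$ by $e^{\ii\phi}F$. Here $\phi$ is a real function on $Y$, arbitrarily small in $C^\infty$, that vanishes at $x_0$ and is not constant along the path. This changes $\alpha(t)$ into $-\phi(x(t))$. So we may assume that $\alpha$ is not constant.

Then there is an open arc $\mathcal A$, with $1$ as an endpoint, such that $zF$ is non-regular for all $z\in\mathcal A$. By Proposition~\ref{prop:phase}, each of the closed sets $\{z\in\mathcal A: zF\in\mathcal G_I\}$ has empty interior. By Baire's theorem, $\sigma(D_{zF})=\R$ for a dense set of $z\in\mathcal A$. In particular, this holds for some $z$ arbitrarily close to $1$.
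\end{proof}

\section{Existence of local conditions, and transmission conditions}\label{sec:last}

\subsection{Existence in all dimensions and ranks}
For some bundles, Theorem~\ref{thm:generic} describes the generic member of the set of \emph{all} self-adjoint local conditions. Let $Y_0$ be a component of $Y$. If $k$ is even, the integer
\[
\kappa=2^{-k/2}\Tr\bigl(\ii^{k/2}c_{e_1}\cdots c_{e_k}c_\nu\bigr)
\]
is the difference of the multiplicities of the two irreducible Clifford modules in a fibre. It changes sign with the orientation of the frame. So $|\kappa|$ is constant on $Y_0$, and $\kappa=0$ if $Y_0$ is not orientable. If $k$ is odd, we put $\kappa=0$.

The next statement extends \cite[Thm.~1.3 and Sec.~6.2]{GUV} to all dimensions and ranks. Its second part is the classical obstruction of Atiyah and Bott \cite{AB}.

\begin{proposition}
A smooth self-adjoint local condition exists over $Y_0$ if and only if $\kappa\,\chi(Y_0)=0$, where $\chi$ is the Euler characteristic. If $\kappa\neq0$, no such condition is regular.
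\end{proposition}

\begin{proof}
If $k$ is odd, then $Y_0$ has a unit tangent field $t$, and we can take $F=c_t$.

Let $k$ be even, and let $n$ be the rank of $E_\pm$. Since $n\ge2^{k/2-1}\ge k/2$, we have $\pi_{k-1}(U(n))=\mathbb Z$. By \cite{ABS}, the map $\xi\mapsto\gamma(x,\xi)$ on the unit sphere represents $\pm\kappa$ in this group.

Choose a unit tangent field $t$ on the complement of a small disc in $Y_0$. Its index around the disc is $\chi(Y_0)$. So $c_t\colon E_+\to E_-$ represents $\pm\kappa\chi(Y_0)$ on the boundary of the disc. If this number vanishes, then $c_t$ extends to a smooth unitary map over $Y_0$. If it does not vanish, then $Y_0$ is orientable, and the top Chern characters of $E_+$ and $E_-$ differ by $\pm\kappa\chi(Y_0)$. In that case the two bundles are not isomorphic.

Finally, suppose that $F$ is regular at $x$. Then $\gamma-sF$ and $s\gamma-F$ are invertible for $0\le s\le1$; for $s<1$ this follows from unitarity. Hence $\gamma(x,\cdot)$ is homotopic to a constant, and $\kappa=0$.
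\end{proof}

For the spinor bundle of an odd-dimensional spin manifold, $|\kappa|=1$. So its Dirac operator has smooth self-adjoint local conditions exactly when every boundary component has Euler characteristic zero. None of them has its domain in $H^s$ with $s>1/3$, and a generic one has spectrum $\R$. For the Weyl operator on a solid torus in $\R^3$, this means that a generic local condition leaves no gap in the spectrum.

\subsection{Transmission conditions}
Let a hypersurface $\Sigma$ divide a closed connected manifold into two parts. A self-adjoint transmission condition in the sense of \cite[Thm.~7.4]{GUV} is the graph of a smooth unitary map $F$ over $\Sigma$, from $E_+(c_\nu)\oplus E_+(-c_\nu)$ to $E_-(c_\nu)\oplus E_-(-c_\nu)$.

Let $\calP$ and $C$ be the direct sums of the operators of Lemma~\ref{lem:facts} for the two sides. Then $U=F^{-1}C$ is again a unitary pseudodifferential operator, now on $\Sigma$, and the proofs in Sections~\ref{sec:prelim}, \ref{sec:gap} and~\ref{sec:spec} apply unchanged. So Theorems~\ref{thm:gap} and~\ref{thm:generic} also hold in the class of all smooth self-adjoint transmission conditions, with Sobolev spaces taken on each side of $\Sigma$.

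\end{document}
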